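\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def \de {\partial}
\def \phi {\varphi}
\def \eps {\varepsilon}
\def \R {\mathbb{R}}
\def \Lop {\mathcal{L}}
\def \cappa {\mathcal{K}}
\def \B {\mathcal{B}}
\def \Hs {\mathcal{H}}
\def \T {\mathcal{T}}
\def \Nn {\mathcal{N}}
\def \div {\operatorname{div}}
\def \Div {\operatorname{Div}}
\def \diag {\operatorname{diag}}
\def \sgn {\operatorname{sgn}}
\def \la {\langle}
\def \ra {\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[One-side Liouville Theorem for nonlinear drifts]{One-side Liouville Theorem \\ for Kolmogorov operators \\ having nonlinear drifts with imaginary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

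\begin{abstract}
We prove that the non-negative entire solutions to
$\div_v(AD_vu)+\la v,D_xu\ra-\la DU(x),D_vu\ra=0$
are constant when $A$ is measurable and uniformly elliptic and $U$ is any convex function with $U\geq -M(1+|x|^{2/3})$. Convexity of $U$ says that the Jacobian of the drift has imaginary spectrum at every point. The exponent $2/3$ is optimal in dimension at least two, and the statement becomes false if friction is added. The theorem comes from a parabolic Harnack inequality which holds at all scales, with a constant \emph{independent of the potential}. The same inequality gives two-sided bounds for the transition density of Newton's equation with white noise.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $U:\R^d\to\R$ be a convex function, and let $A=A(x,v)$ be a measurable field of symmetric $d\times d$ matrices such that, for some $\Lambda\geq1$,
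\begin{equation}\label{ell}
\Lambda^{-1}\mathbb{I}\leq A\leq \Lambda\,\mathbb{I}.
\end{equation}
We study the Kolmogorov operator in $\R^{2d}$
\begin{equation}\label{Lop}
\Lop:=\div_v(AD_v)+\la v,D_x\ra-\la DU(x),D_v\ra .
\end{equation}
For $A=\mathbb I$ and $U$ smooth it is hypoelliptic by \cite{Hor}, and it generates the motion of a particle in the potential $U$ driven by white noise:
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=-DU(X_t)\,dt+\sqrt2\,dW_t.
\end{equation}
By a \emph{solution} we mean a continuous distributional solution $u$ with $D_vu\in L^2_{\rm loc}$. Weak solutions in the sense of \cite{GIMV} are continuous, so they are included.

An operator has the {\it $L^\infty$-Liouville property} if its bounded entire solutions are constant. It has the {\it one-side Liouville property} if the same is true of the entire solutions which are bounded below.

For hypoelliptic Ornstein--Uhlenbeck operators, whose drift is linear, Priola and Zabczyk \cite{PZ} showed that the first property holds exactly when the spectrum of the drift lies in $\{\mathrm{Re}\,\lambda\leq0\}$. In \cite{PZ2} they asked about the second one. After the results in \cite{KL,KLP} (see also \cite{P}), Kogoj, Lanconelli and Tralli \cite{KLT} proved the one-side property for all linear drifts with imaginary spectrum. Their proof uses the explicit Gaussian fundamental solution.

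The drift $(v,-DU(x))$ of $\Lop$ is in general nonlinear. For $U\in C^2$ its Jacobian is
$$\begin{pmatrix}0&\mathbb I\\-D^2U(x)&0\end{pmatrix},$$
and this matrix has imaginary spectrum at every point if and only if $U$ is convex. One is thus led to the following question.
\begin{itemize}
\item[(Q)] Does the spectral condition, imposed pointwise on a nonlinear drift, still imply the one-side Liouville property?
\end{itemize}
The closest results we know are the following.
\begin{itemize}
\item[(I)] If $A$ is constant and $U$ is a non-negative quadratic form, the answer is yes by \cite{KLT}.
\item[(II)] If $A$ is measurable and $U=0$, the answer is yes by the Harnack inequality of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. For general $U$ the force enters that inequality as a lower order term, and the constant degenerates at large scales.
\item[(III)] For a fixed smooth conservative drift, \cite{BL,EHL} give lower bounds on densities which are uniform in the size of the noise; they rest on a quantitative H\"ormander condition. For convex confining potentials and in the presence of friction, \cite{CLW} and \cite{LL} give $L^2$ decay and hypercontractivity, which are integral estimates.
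\end{itemize}
We also recall \cite{PW}, on bounded solutions of elliptic equations with nonlinear drift.

Our answer to (Q) for the operators \eqref{Lop} needs no smoothness of $A$ or $U$, and no upper bound on $U$ or on its derivatives.

\begin{theorem}\label{main}
Let $U$ be convex and assume that, for some $M>0$,
\begin{equation}\label{growth}
U(x)\geq -M\left(1+|x|^{2/3}\right)\quad\mbox{ for every }x\in\R^d.
\end{equation}
Then $\Lop$ has the one-side Liouville property.
\end{theorem}

In particular this applies whenever the drift vanishes at some point, as linear drifts do. Theorem \ref{main} contains (I) and (II); it says nothing about Ornstein--Uhlenbeck operators which are not of the form \eqref{Lop}. The next result shows that the exponent in \eqref{growth} cannot be raised, and that for nonlinear drifts the imaginary axis cannot be replaced by the half-plane of Priola and Zabczyk.

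\begin{theorem}\label{sharp}
Let $A=\mathbb I$.
\begin{itemize}
\item[(i)] For $d\geq2$ and any $\alpha>2/3$ there is a smooth convex $U\geq-M(1+|x|^\alpha)$ such that $\Lop$ does not even have the $L^\infty$-Liouville property.
\item[(ii)] For $d\geq3$ there is a smooth convex $U$, with $\min U=0$, such that $\Lop-\la v,D_v\ra$ does not have the one-side Liouville property.
\end{itemize}
\end{theorem}

In (ii) the Jacobian of the drift has its spectrum in $\{\mathrm{Re}\,\lambda\leq0\}$ at every point.

Following the scheme of \cite{KLP,KLT}, we obtain Theorem \ref{main} from a statement at ``$t=-\infty$'' for
$$\cappa:=\Lop-\de_t,$$
where $A$ is now allowed to depend on $t$ as well.

\begin{theorem}\label{ancient}
Let $U$ be convex and satisfy \eqref{growth}. If $u$ is bounded below and solves $\cappa u=0$ in $\R^{2d}\times(-\infty,T)$, then
$$\lim_{t\to-\infty}u(x,v,t)=\inf u\quad\mbox{ for every }(x,v)\in\R^{2d}.$$
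\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
A solution to $\Lop u=0$ is a time-independent solution to $\cappa u=0$. If it is bounded below, Theorem \ref{ancient} gives $u(x,v)=\inf u$ at every point.
\end{proof}

The core of the paper is a Harnack inequality in which the potential affects only the shape of the cylinders. For $U\geq0$ and $R>0$ we set
$$\B_R:=\left\{(x,v)\in\R^{2d}\,:\,|x|<R^3,\ |v|<R,\ U(x)<R^2\right\}.$$

\begin{theorem}\label{harnack}
There is a constant $C$, depending only on $d$ and $\Lambda$, with the following property. Let $U\geq0$ be convex, $R>0$, and let $b$ be a measurable vector field with $|b|\leq\Lambda/R$. Then every non-negative solution to
$$\cappa u+\la b,D_vu\ra=0\quad\mbox{ in }\B_{21R}\times(-9R^2,0)$$
satisfies
$$\sup_{\B_R\times(-7R^2,-6R^2)}u\;\leq\; C\inf_{\B_R\times(-R^2,0)}u .$$
\end{theorem}

As a consequence, the volume $|\B_{\sqrt t}|$ plays the role which belongs, in the Gaussian case, to the square root of the determinant of the covariance matrix.

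\begin{corollary}\label{kernel}
Let $U$ be smooth and convex, with $\min U=U(0)=0$, and let $p_t$ be the transition density of \eqref{sde}. There is $C$, depending only on $d$, such that
$$\frac{1}{C\,|\B_{\sqrt t}|}\leq p_t(\zeta,\zeta')\leq\frac{C}{|\B_{\sqrt t}|}\qquad\mbox{ for all }t>0\mbox{ and }\zeta,\zeta'\in\B_{\sqrt t}.$$
\end{corollary}

The outline of the proof of Theorem \ref{harnack} is that of Moser \cite{Mo} and Bombieri--Giusti \cite{BG}, which was carried out for $U=0$ in \cite{DMNZ}. The kinetic Sobolev and Poincar\'e inequalities required by this method are usually derived from the free transport operator, by means of its averaging lemmas, its fundamental solution or its trajectories. Here the force cannot be treated as a perturbation, and we prove both inequalities in a different way.

For the Sobolev inequality we apply Serre's compensated integrability \cite{Se} to the tensor of velocity moments, which Serre introduced for the Boltzmann equation. The point is that the force then only has to be controlled in $L^1$, and convexity provides this control through the virial identity. For the Poincar\'e inequality we test the equation with shifted Maxwellians at low temperature. Solving a space-time divergence equation with the help of Bochner's formula is an idea from \cite{CLW}; we need in addition a \emph{positive} test function, and we get it from Bakry's domination theorem \cite{Ba}. The passage from a one-sided Poincar\'e inequality to level set estimates is close to \cite{GI,GM}.

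Section \ref{secPre} contains a normalization and the results we quote. The Sobolev inequality is proved in Section \ref{secSob} and is used in Section \ref{secMoser} to bound powers of solutions. Section \ref{secPoi} is devoted to the Poincar\'e inequality. Theorem \ref{harnack} is proved in Section \ref{secHar}, Theorem \ref{ancient} and Corollary \ref{kernel} in Section \ref{secAnc}, and Theorem \ref{sharp} in Section \ref{secEx}.

\section{Preliminaries and further notations}\label{secPre}

We write $z=(x,v,t)$ and
$$Y:=\de_t-\la v,D_x\ra+\la DU(x),D_v\ra.$$
This vector field is locally bounded and divergence free. The equation in Theorem \ref{harnack} reads
\begin{equation}\label{eq}
Yu=\div_v(AD_vu)+\la b,D_vu\ra.
\end{equation}

\subsection{Normalization}
Replacing $u$ by $u(R^3x,Rv,R^2t)$ and $U$ by $R^{-2}U(R^3x)$, we reduce Theorem \ref{harnack} to $R=1$. We may assume $\B_1\neq\emptyset$, so that $m:=\min(U+|x|)\in[0,2)$. We now replace $U$ by $U+|x|-m$ and $b$ by $b+x/|x|$, which leaves \eqref{eq} unchanged. Thus, from here to the end of Section \ref{secHar},
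\begin{equation}\label{norm}
U\mbox{ is convex},\qquad\min U=0,\qquad U(x)\geq|x|-2,\qquad|b|\leq\Lambda+1.
\end{equation}
We put
$$H:=\tfrac12|v|^2+U(x),\qquad\Omega_k:=\{U<k\}\subset\R^d,\qquad\Hs_k:=\{H<k\}\subset\R^{2d}.$$
The sets $\B_1$ and $\B_{21}$ of the original potential satisfy
\begin{equation}\label{incl}
\B_1\subset\Hs_3,\qquad\Hs_{202}\subset\B_{21}.
\end{equation}
Note that $Y(\chi(H))=0$ a.e. for every smooth $\chi$, so that cut-off functions of $H$ do not see the drift.

Let $\omega:=|\Omega_1|$. Dilating about a minimum point of $U$, we get from convexity
\begin{equation}\label{doub}
|\Omega_k|\leq k^d\omega\quad\mbox{ for }k\geq1.
\end{equation}
Hence $c\,\omega\leq|\Hs_k|\leq C\omega$ for $2\leq k\leq202$. Up to the end of Section \ref{secHar}, the letters $c,C$ denote positive constants depending only on $d$ and $\Lambda$, and norms are normalized as
$$\|f\|_{p,Q}:=\Big(\frac1\omega\int_Q|f|^p\,dz\Big)^{1/p},\qquad\|f\|_p:=\|f\|_{p,\R^{2d+1}}.$$

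If $u$ solves \eqref{eq} and $\Phi$ is $C^2$ on the range of $u$, then
\begin{equation}\label{chain}
Y\Phi(u)=\div_v(AD_v\Phi(u))+\la b,D_v\Phi(u)\ra-\Phi''(u)\la AD_vu,D_vu\ra.
\end{equation}
To see this, mollify \eqref{eq} at scale $\eps$ in $(t,x)$ and $\eps^2$ in $v$. The commutator with $\la v,D_x\ra$ is locally $O(\eps)$, and $\la b-DU,D_vu\ra\in L^2_{\rm loc}$. Multiplying by $\Phi'$ of the mollified solution and letting $\eps\to0$ gives \eqref{chain}.

\subsection{Two quoted results}
The first one is Serre's inequality \cite[Theorem 2.3]{Se}. Let $\T$ be a bounded, compactly supported field of symmetric non-negative $(d+1)\times(d+1)$ matrices on $\R^{d+1}$, whose row-wise divergence $\Div\T$ is integrable. Then
\begin{equation}\label{serre}
\int(\det\T)^{1/d}\leq C\Big(\int|\Div\T|\Big)^{1+1/d}.
\end{equation}

The second one concerns log-concave weights. Let $W=W(x)$ be smooth and convex, with bounded derivatives of all positive orders. On $\R^{1+d}$, with $D=D_{t,x}$, put
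$$d\mu=e^{-W}dt\,dx,\qquad\div_\mu J=e^W\div(e^{-W}J),\qquad\Delta_\mu=\div_\mu D.$$
Let $P_s$ be the symmetric Markov semigroup generated by $\Delta_\mu$. Let $\vec P_s$ be the symmetric semigroup on vector fields generated by $\Delta_\mu-D^2W$. Then (see \cite{Ba} and \cite[Chapters 3 and 4]{BGL})
\begin{equation}\label{bakry}
DP_s=\vec P_sD,\qquad|\vec P_sJ|\leq P_s|J|,\qquad|DP_sh|\leq s^{-1/2}\sup|h|.
\end{equation}
By duality $\div_\mu\vec P_sJ=P_s\div_\mu J$ when $J,\div_\mu J\in L^2(\mu)$. Since $W$ does not depend on $t$, the semigroup $\vec P_s$ acts separately on the $t$-component, where it equals $P_s$, and on the $x$-components. As $D^2W\geq0$, the spectral theorem and Bochner's formula give, for $J\in L^2(\mu)$ and $\theta$ in the domain of $\Delta_\mu$,
\begin{equation}\label{bochner}
\|D\vec P_sJ\|_{L^2(\mu)}\leq s^{-1/2}\|J\|_{L^2(\mu)},\qquad\|D^2\theta\|_{L^2(\mu)}\leq\|\Delta_\mu\theta\|_{L^2(\mu)}.
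\end{equation}

\section{Compensated integrability and Sobolev inequality}\label{secSob}

In this section we prove a gain of integrability whose constant does not depend on $U$. We fix
$$q:=1+\frac1{4d}.$$

\begin{theorem}\label{sobolev}
Let $f\geq0$ be bounded, let $D_vf$, $S$, $g$ be integrable, and suppose that they all vanish outside a compact subset of $\Hs_4\times\R$. If $Yf=\div_vS+g$, then
$$\|f\|_q\leq C\left(\|f\|_1+\|D_vf\|_1+\|S\|_1+\|g\|_1\right).$$
\end{theorem}

\begin{proof}
Put $\Nn:=\int(f+|D_vf|+|S|+|g|)\,dz$. By John's theorem, $\overline{\Omega}_1$ contains an ellipsoid, with centre $x_c$ and semiaxes $\ell_1,\dots,\ell_d$, whose $d$-fold dilate contains $\Omega_1$. Applying the same rotation to $x$ and $v$, we may assume that its axes are the coordinate axes. By \eqref{norm},
$$\ell_i\leq3,\qquad\omega\leq C\,\ell_1\cdots\ell_d,$$
and $|x-x_c|$, $|v|$ are bounded by $C$ on $\Hs_4$.

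We first estimate the force. We test the equation with $\la x-x_c,v\ra$. Since
$$Y\la x-x_c,v\ra=-|v|^2+\la x-x_c,DU\ra,$$
we get $\int f\,\la x-x_c,DU\ra\,dz\leq C\Nn$. By convexity and $U\geq0$, for a.e. $x$,
$$1\geq U(x_c\pm\ell_ie_i)\geq\la DU(x),x_c-x\ra\pm\ell_i\,\de_iU(x).$$
Thus $\ell_i|\de_iU|\leq1+\la x-x_c,DU\ra$, and
\begin{equation}\label{virial}
\ell_i\int f\,|\de_iU|\,dz\leq C\Nn,\qquad i=1,\dots,d.
\end{equation}

Next we consider, as functions of $(t,x)$,
$$\rho:=\int f\,dv,\qquad G:=\int|D_vf|\,dv,\qquad\T:=\int(1,-v)\otimes(1,-v)\,f\,dv.$$
Integrating the equation against $1$ and $-v_i$, we find
$$(\Div\T)_0=\int g\,dv,\qquad(\Div\T)_i=-\rho\,\de_iU+\int(S_i-v_ig)\,dv.$$
With $L:=\diag(1,\ell_1,\dots,\ell_d)$, the bound \eqref{virial} gives $\int|L\Div\T|\,dt\,dx\leq C\Nn$. The tensor $L\,\T(L^{-1}\cdot)\,L$ has divergence $(L\Div\T)(L^{-1}\cdot)$. Applying \eqref{serre} to it and changing variables back, we obtain
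$$(\det L)^{1+2/d}\int(\det\T)^{1/d}\,dt\,dx\leq C\,(\Nn\det L)^{1+1/d}.$$
Therefore
\begin{equation}\label{detup}
\int(\det\T)^{1/d}\,dt\,dx\leq C\,\omega^{-1/d}\,\Nn^{1+1/d}.
\end{equation}

It remains to bound $\det\T$ from below. Fix $(t,x)$ with $\rho>0$ and $f(x,\cdot,t)\in W^{1,1}(\R^d)$. Each one-dimensional marginal of $f(x,\cdot,t)$ has mass $\rho$ and is bounded by $G$. Its second moment about any point is then at least $\rho^3/(12G^2)$. Hence the Schur complement of the entry $\T_{00}=\rho$ is at least $\frac{\rho^3}{12G^2}\mathbb I$, and
$$\det\T\geq c\,\rho^{3d+1}G^{-2d}.$$
Interpolating between $L^1$ and the Sobolev inequality $\|f\|_{L^{d/(d-1)}(dv)}\leq CG$, we get
$$\int f^q\,dv\leq C\rho^{\frac34+\frac1{4d}}G^{\frac14}\leq C(\det\T)^{\frac1{4d}}G^{\frac34}.$$
H\"older's inequality in $(t,x)$ and \eqref{detup} now give $\int f^q\,dz\leq C\omega^{1-q}\Nn^q$, which is the assertion.
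\end{proof}

\section{Bounds for powers of solutions}\label{secMoser}

For $0\leq\sigma\leq1$ we define
$$Q^-_\sigma:=\Hs_{3+\sigma}\times(-7-\sigma,-6+\sigma),\qquad Q^+_\sigma:=\Hs_{3+\sigma}\times(-1-\sigma,0).$$
We use the exponents in $\mathcal P:=\{q^{n+1/2}:n\in\mathbb Z\}$, which stay away from $1$.

\begin{lemma}\label{moser}
Let $u$ solve \eqref{eq} in $\Hs_{202}\times(-9,0)$, with $\inf u>0$. Let $(f,Q_\sigma)$ be either $(u,Q_\sigma^-)$ or $(1/u,Q_\sigma^+)$. There is $\gamma=\gamma(d)>0$ such that, for all $p\in\mathcal P$ and $0\leq\sigma'<\sigma\leq1$,
$$\sup_{Q_{\sigma'}}f^p\leq C(\sigma-\sigma')^{-\gamma}\,\|f^p\|_{1,Q_\sigma}.$$
\end{lemma}

\begin{proof}
Put $\delta=\sigma-\sigma'$, $w=f^p=u^{\pm p}$ and $e=\la AD_vw,D_vw\ra/w$. By \eqref{chain},
\begin{equation}\label{eqw}
Yw=\div_v(AD_vw)+\la b,D_vw\ra-\kappa e,\qquad\kappa=1\mp\frac1p.
\end{equation}
We have $|\kappa|\geq1-q^{-1/2}$, and $\kappa>0$ in the case of $Q^+_\sigma$.

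Let $\phi=\eta(t)\chi^2$ be compactly supported in $Q_\sigma$, with $0\leq\eta,\chi\leq1$. Here $\chi$ is a smooth function of $H$, equal to $1$ on $\Hs_{3+\sigma'}$, with $|D_v\chi|\leq C/\delta$. In the case of $Q^-_\sigma$ we take $\eta=1$ on $(-7-\sigma',-6+\sigma')$ and $|\eta'|\leq C/\delta$. In the case of $Q_\sigma^+$ we take $\eta=1$ on $(-1-\sigma',-\tau)$, with $\tau>0$ arbitrarily small, and we only require $\eta'\leq C/\delta$. Since $Y\phi=\eta'\chi^2$, testing \eqref{eqw} with $\phi$ gives
$$\Big|\kappa\int e\phi-\int w\,\eta'\chi^2\Big|\leq\frac C\delta\Big(\int e\phi\Big)^{1/2}\Big(\int_{Q_\sigma}w\Big)^{1/2}.$$
In the case of $Q^+_\sigma$ the negative part of $\eta'$ contributes with the same sign as $\kappa$. In both cases we deduce
$$|\kappa|\int e\phi+\int w\,|\eta'|\chi^2\leq\frac C{\delta^2}\int_{Q_\sigma}w.$$
Now
$$Y(\phi w)=\div_v(\phi AD_vw)-\la AD_vw,D_v\phi\ra+\phi\la b,D_vw\ra-\kappa e\phi+\eta'\chi^2w.$$
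By the last estimate and the Cauchy--Schwarz inequality, the field $\phi AD_vw$, the other four terms on the right, and $D_v(\phi w)$ all have $\|\cdot\|_1$-norm at most $C\delta^{-2}\|w\|_{1,Q_\sigma}$. Theorem \ref{sobolev} applied to $\phi w$ gives, after letting $\tau\to0$,
$$\|f^p\|_{q,Q_{\sigma'}}\leq C\delta^{-2}\|f^p\|_{1,Q_\sigma},$$
with $C$ independent of $p\in\mathcal P$. The lemma follows by iterating this inequality with the exponents $pq^n\in\mathcal P$ on the cylinders $Q_{\sigma'+2^{-n}\delta}$.
\end{proof}

\section{A one-sided Poincar\'e inequality}\label{secPoi}

Throughout this section $Q:=\Hs_{201}\times(-9,0)$, and $E,F$ are measurable subsets of $\Hs_4\times(-8,0)$ such that
\begin{equation}\label{gap}
t'-t\geq1\quad\mbox{ whenever }(x,v,t)\in E\mbox{ and }(x',v',t')\in F.
\end{equation}
We show that a supersolution which is almost independent of $v$ cannot be larger on $E$ than on $F$, up to a small error.

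\begin{proposition}\label{poincare}
Let $0\leq w\leq1$ satisfy $Yw\geq\div_vS+g$ in $Q$, and let
$$\|D_vw\|_{2,Q}+\|S\|_{2,Q}+\|g\|_{2,Q}\leq\eps\leq1.$$
Then
$$|F|\int_Ew\,dz-|E|\int_Fw\,dz\leq C\eps^{1/11}\omega^2.$$
\end{proposition}

We need some preparation. Define functions of $y=(t,x)$ by
$$h_E:=\int\mathbf 1_E\,dv,\qquad h_F:=\int\mathbf 1_F\,dv,\qquad h:=\frac{|F|\,h_E-|E|\,h_F}{\omega}.$$
They are bounded by $C$ and vanish outside $(-8,0)\times\Omega_4$. We fix a parameter $\beta\geq2$, the inverse temperature, and we put $r:=e^{-6\beta}$.

We also need a smooth version $V$ of $U$. Extend $U$ from the ball $\{|x|\leq204\}$ to a globally Lipschitz convex function $\tilde U$. By convexity $\tilde U\geq201$ outside $\Omega_{201}$, and the sublevel sets of $\tilde U$ satisfy \eqref{doub}. Let $V$ be the convolution of $\tilde U$ with an even mollifier, so that $V\geq\tilde U$. If the mollifier is concentrated enough, then
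\begin{equation}\label{V}
\begin{gathered}
V\geq\min\{U,201\},\qquad V\leq5\mbox{ on }\Omega_4,\qquad\int e^{-V}dx\leq C\omega,\\
\int_{\Omega_{201}}|DV-DU|\,dx\leq e^{-7\beta}\omega.
\end{gathered}
\end{equation}
We use the notations of Section \ref{secPre} with $W=\beta V$. The next lemma provides a regular flux which carries $h_E$ to $h_F$ with bounded speed.

\begin{lemma}\label{flux}
There is a vector field $J=(\rho,j)\in H^1_{\rm loc}(\R^{1+d})$ such that
\begin{itemize}
\item[(a)] $\div_{t,x}(e^{-\beta V}J)=h$;
\item[(b)] $c\,e^{-\beta}\leq\rho\leq Ce^{5\beta}$ and $|j|\leq12\rho$;
\item[(c)] the function $\Theta:=|DJ|+\beta|\la DV,j\ra|$ satisfies $\|\Theta\|_{L^2(\mu)}\leq Ce^{9\beta}\omega^{1/2}$;
\item[(d)] $\int\rho(t,x)\,e^{-\beta V}dx\leq Ce^{-\beta}\omega$ for a.e. $t\notin(-8,-r)$.
\end{itemize}
\end{lemma}

\begin{proof}
We start from the transport along segments. Define $J_0=(\rho_0,j_0)$ by requiring, for every continuous vector field $\Xi$,
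$$\int\la J_0,\Xi\ra\,dy=\frac1\omega\iint h_E(y_0)h_F(y_1)\int_0^1\la y_1-y_0,\Xi((1-s)y_0+sy_1)\ra\,ds\,dy_0\,dy_1.$$
Taking a gradient for $\Xi$ shows that $\div J_0=h$. Changing variable in $y_0$ for $s\leq\frac12$, and in $y_1$ for $s\geq\frac12$, shows that $J_0$ is a function with $|J_0|\leq C$. Since $\Omega_4$ is convex, $J_0$ vanishes outside $(-8,0)\times\Omega_4$. Since $\Omega_4\subset\{|x|<6\}$, condition \eqref{gap} gives $|j_0|\leq12\rho_0$.

Put $\hat J=(\hat\rho,\hat\jmath):=e^{\beta V}J_0$ and $\hat h:=e^{\beta V}h$, so that $\div_\mu\hat J=\hat h$. By \eqref{V}, both $\hat J$ and $\hat h$ are bounded by $Ce^{5\beta}$, and their $L^2(\mu)$ norms are at most $Ce^{3\beta}\omega^{1/2}$. Let
$$\theta:=\int_0^{r^2}P_s\hat h\,ds,\qquad\mbox{ so that }\quad\Delta_\mu\theta=P_{r^2}\hat h-\hat h.$$
By \eqref{bakry}, $|D\theta|\leq2r\sup|\hat h|\leq C_1e^{-\beta}$ with $C_1=C_1(d)>0$. We define
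$$J:=\vec P_{r^2}\hat J-D\theta+(2C_1e^{-\beta},0).$$
The last field has zero $\mu$-divergence. Hence $\div_\mu J=P_{r^2}\hat h-\Delta_\mu\theta=\hat h$, which is (a). Moreover
$$C_1e^{-\beta}\leq\rho-P_{r^2}\hat\rho\leq3C_1e^{-\beta},\qquad|j|\leq P_{r^2}|\hat\jmath|+C_1e^{-\beta}\leq12P_{r^2}\hat\rho+C_1e^{-\beta},$$
and (b) follows. By \eqref{bochner},
$$\|DJ\|_{L^2(\mu)}\leq r^{-1}\|\hat J\|_{L^2(\mu)}+2\|\hat h\|_{L^2(\mu)}\leq Ce^{9\beta}\omega^{1/2}.$$
Since $\beta\la DV,j\ra=\div J-\hat h$, we get (c).

Finally, $m_0(t):=\int\rho_0\,dx$ vanishes outside $(-8,0)$, and $|m_0'|=|\int h\,dx|\leq C\omega$. The function $t\mapsto\int P_{r^2}\hat\rho\;e^{-\beta V}dx$ is the convolution of $m_0$ with the one-dimensional heat kernel at time $r^2$. It is therefore at most $Cr\omega$ outside $(-8,-r)$. Together with $\int e^{-\beta V}dx\leq C\omega$, this gives (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{poincare}]
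For $(t,x)\in(-9,0)\times\Omega_{201}$ let $\bar w(t,x)$ be the mean of $w$ on the ball $\{v:H(x,v)<201\}$, and let $\bar w=0$ elsewhere. The classical Poincar\'e inequality in $v$ gives
\begin{equation}\label{wbar}
\|w-\bar w\|_{2,Q}\leq C\eps.
\end{equation}
Consequently
\begin{equation}\label{reduce}
\frac1\omega\Big(|F|\int_Ew-|E|\int_Fw\Big)\leq\int\bar w\,h\,dt\,dx+C\eps\omega.
\end{equation}

Let $J$ be given by Lemma \ref{flux} and let $\xi:=j/\rho$. Then $|\xi|\leq12$ and $\rho|D\xi|\leq C|DJ|$. We introduce the non-negative function
$$\psi:=e^{-\beta V(x)}\rho(t,x)\,\mathcal M(v+\xi(t,x)),\qquad\mathcal M(v):=\Big(\frac\beta{2\pi}\Big)^{d/2}e^{-\beta|v|^2/2}.$$
By (b), $\psi+|D_v\psi|\leq Ce^{6\beta}$. Put $T:=\de_t-\la v,D_x\ra$ and $Y_V:=T+\la DV,D_v\ra$. A direct computation gives
$$Y_V\psi=e^{-\beta V}\mathcal M(v+\xi)\Big(T\rho-\beta\rho\la v+\xi,T\xi\ra-\beta\la DV,j\ra\Big).$$
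The force appears only through $\la DV,j\ra$, which is controlled by (c). Thus
\begin{equation}\label{Ypsi}
|Y_V\psi|\leq C\beta(1+|v|^2)\,\Theta\,e^{-\beta V}\mathcal M(v+\xi).
\end{equation}
Moreover $\int\psi\,dv=e^{-\beta V}\rho$ and $\int v\psi\,dv=-e^{-\beta V}j$, so that by (a)
\begin{equation}\label{mean}
\int Y_V\psi\,dv=h.
\end{equation}

Let $0\leq\chi\leq1$ be a smooth function of $H$, equal to $1$ on $\Hs_{200}$ and compactly supported in $\Hs_{201}$, with $|D_v\chi|\leq C$. Let $\eta\in C_c^\infty(-9,0)$ satisfy $0\leq\eta\leq1$, $\eta=1$ on $[-8,-r]$ and $\int|\eta'|=2$. By \eqref{mean},
\begin{equation}\label{split}
\int\bar w\,h\,dt\,dx\leq Cr\omega+\int\bar w\,\eta\,Y_V\psi\,dz=Cr\omega+I_1+I_2+I_3,
\end{equation}
where
$$I_1=\int\bar w\,\eta(1-\chi)Y_V\psi,\qquad I_2=\int(\bar w-w)\,\eta\chi\,Y_V\psi,\qquad I_3=\int w\,\eta\chi\,Y_V\psi.$$

On the support of $1-\chi$ we have $\tilde H:=\frac12|v|^2+V\geq200$, by \eqref{V}. Since $\frac12|v+\xi|^2\geq\frac14|v|^2-72$ and $\beta\geq2$, on this set
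$$e^{-\beta V}\mathcal M(v+\xi)\leq C\beta^{d/2}e^{72\beta}e^{-\beta\tilde H/2}\leq C\beta^{d/2}e^{-28\beta}e^{-\tilde H}.$$
The Cauchy--Schwarz inequality, \eqref{Ypsi}, (c) and \eqref{V} then give
$$|I_1|\leq C\beta\,\|\Theta\|_{L^2(\mu)}\left(\beta^{d/2}e^{-28\beta}\omega\right)^{1/2}\leq Ce^{-\beta}\omega.$$
From \eqref{Ypsi}, (c) and $V\geq0$ we also have $\|Y_V\psi\|_{2,Q}\leq Ce^{10\beta}$. By \eqref{wbar},
$$|I_2|\leq C\eps\,e^{10\beta}\omega.$$

To estimate $I_3$ we use $\phi:=\eta\chi\psi$. It is non-negative, belongs to $H^1$ and has compact support in $Q$. It is therefore an admissible test function in $Yw\geq\div_vS+g$, and we get
$$\int w\,Y\phi\leq\int\la S,D_v\phi\ra-\int g\phi\leq C\eps\,e^{6\beta}\omega.$$
Since $Y\chi=0$,
$$Y\phi=\eta\chi\,Y_V\psi+\eta'\chi\psi+\eta\chi\la DU-DV,D_v\psi\ra.$$
The last two terms have $L^1(dz)$ norm at most $Ce^{-\beta}\omega$, by (d) and by \eqref{V} respectively. Hence
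$$I_3\leq C(\eps\,e^{6\beta}+e^{-\beta})\,\omega.$$
Inserting these bounds in \eqref{split}, we see that the right-hand side of \eqref{reduce} is at most $C(e^{-\beta}+\eps e^{10\beta})\omega$. We conclude by choosing $\beta=2+\frac1{11}\log\frac1\eps$.
\end{proof}

\begin{corollary}\label{levels}
Let $u>0$ solve \eqref{eq} in $\Hs_{202}\times(-9,0)$, and let $m,\lambda>0$. If $u\geq e^\lambda m$ on $E$ and $u\leq m$ on $F$, then
$$|E|\,|F|\leq C\lambda^{-1/22}\omega^2.$$
\end{corollary}

\begin{proof}
We may assume that $m=1$ and, since $|E|,|F|\leq C\omega$, that $\lambda$ is large. Let
$$w:=\Phi(u),\qquad\Phi(s):=\frac1\lambda\log\frac{1+s}{1+e^{-\lambda}s}.$$
The function $\Phi$ is increasing from $0$ to $1$ on $[0,\infty)$, and $-\Phi''\geq\lambda(\Phi')^2$. By \eqref{chain},
$$Yw\geq\div_v(AD_vw)+\la b,D_vw\ra+\lambda\la AD_vw,D_vw\ra.$$
We test this with $\eta(t)\chi^2$. Here $\chi$ is a function of $H$, equal to $1$ on $\Hs_{201}$ and compactly supported in $\Hs_{202}$, and $\eta\in C_c^\infty(-9,0)$ satisfies $0\leq\eta\leq1$, $\int|\eta'|=2$. The quantity $I=\int\eta\chi^2|D_vw|^2$ then satisfies $\lambda I\leq C\omega+C(\omega I)^{1/2}$. Letting $\eta\uparrow1$ we obtain $\|D_vw\|_{2,Q}\leq C\lambda^{-1/2}$.

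Thus Proposition \ref{poincare} applies with $S=AD_vw$, $g=\la b,D_vw\ra$ and $\eps=C\lambda^{-1/2}$. Since $w\geq1-\frac{\log2}\lambda$ on $E$ and $w\leq\frac{\log2}\lambda$ on $F$, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{harnack}}\label{secHar}

By \eqref{incl}, it is enough to consider a solution $u\geq0$ to \eqref{eq} in $\Hs_{202}\times(-9,0)$ and to prove
\begin{equation}\label{goal}
\sup_{Q_0^-}u\leq C\inf_{Q_0^+}u.
\end{equation}
Adding a small constant, we may assume $\inf u>0$. Let $m$ be a median of $u$ on $Q^0:=\Hs_4\times(-4,-3)$. Both $Q^0\cap\{u\leq m\}$ and $Q^0\cap\{u\geq m\}$ have measure at least $c\,\omega$. Let $(f,Q_\sigma)$ be either $(u/m,Q_\sigma^-)$ or $(m/u,Q_\sigma^+)$. The pairs $Q_1^-,Q^0$ and $Q^0,Q_1^+$ satisfy \eqref{gap}, so Corollary \ref{levels} gives in both cases
\begin{equation}\label{tail}
|Q_1\cap\{f>e^\lambda\}|\leq C\lambda^{-a}\omega\quad\mbox{ for all }\lambda>0,\qquad a:=\tfrac1{22}.
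\end{equation}

We now run the argument of \cite{BG}. The function $\Gamma(\sigma):=\sup_{Q_\sigma}\log^+f$ is bounded on $[0,1]$. Fix $\sigma'<\sigma$, write $\delta=\sigma-\sigma'$ and $\Gamma=\Gamma(\sigma)$, and suppose $\Gamma\geq2$. We choose $p\in\mathcal P$ such that
$$\frac aq\log\Gamma\leq\frac{p\,\Gamma}2\leq a\log\Gamma.$$
Using \eqref{tail} with $\lambda=\Gamma/2$, we get
$$\|f^p\|_{1,Q_\sigma}\leq Ce^{p\Gamma/2}+C\,\Gamma^{-a}e^{p\Gamma}\leq Ce^{p\Gamma/2}.$$
Lemma \ref{moser} then yields
$$\Gamma(\sigma')\leq\frac\Gamma2+\frac1p\log(C\delta^{-\gamma})\leq\Gamma\left(\frac12+\frac{q\log(C\delta^{-\gamma})}{2a\log\Gamma}\right).$$
Hence either $\Gamma(\sigma')\leq\frac34\Gamma$ or $\Gamma\leq(C\delta^{-\gamma})^{2q/a}$. In all cases, including $\Gamma<2$,
$$\Gamma(\sigma')\leq\tfrac34\,\Gamma(\sigma)+C(\sigma-\sigma')^{-\gamma'},\qquad\gamma':=2q\gamma/a.$$
Iterating along $\sigma_n=1-(7/8)^{n/\gamma'}$, we obtain $\Gamma(0)\leq C\sum_n(6/7)^n\leq C$. This means that $u\leq Cm$ on $Q_0^-$ and $m\leq Cu$ on $Q_0^+$. So \eqref{goal} holds, and Theorem \ref{harnack} is proved.

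\section{Proofs of Theorem \ref{ancient} and Corollary \ref{kernel}}\label{secAnc}

From now on the normalization \eqref{norm} is no longer in force.

\begin{proof}[Proof of Theorem \ref{ancient}]
Let $M_1:=2M^{3/2}$. For every $R>0$ we have $M|x|^{2/3}\leq\frac14R^2+M_1|x|/R$. By \eqref{growth}, the convex function $U+M+\frac14R^2$ lies above the concave function $-M_1|x|/R$. There is then an affine function between them. Its slope $a_R$ satisfies $|a_R|\leq M_1/R$, and its value at the origin is non-negative. Therefore
$$U_R(x):=U(x)-\la a_R,x\ra+M+\tfrac14R^2\geq0.$$
The equation $\cappa u=0$ is of the type considered in Theorem \ref{harnack}, with potential $U_R$, with $b=-a_R$, and with $\max\{\Lambda,M_1\}$ in place of $\Lambda$. The Harnack constant $C$ is thus independent of $R$. Moreover, any fixed point of $\R^{2d}$ belongs to the set $\B_R$ associated with $U_R$ as soon as $R$ is large.

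Subtracting a constant, we assume $\inf u=0$. Given $\eps>0$, we pick $(x_\eps,v_\eps,t_\eps)$ where $u<\eps$. Fix $(x,v)$, and for $t<t_\eps$ define $R$ by $t_\eps-t=\frac{13}2R^2$. If $-t$ is large, both $(x,v)$ and $(x_\eps,v_\eps)$ lie in $\B_R$. Theorem \ref{harnack}, translated in time by $t_\eps$, and the continuity of $u$ give
$$0\leq u(x,v,t)\leq C\,u(x_\eps,v_\eps,t_\eps)<C\eps.$$
Since $C$ does not depend on $\eps$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kernel}]
By scaling we may take $t=1$. Let $N\geq1$ and $s\geq\frac12$, and let $u\geq0$ solve $\cappa u=0$ in $\R^{2d}\times(0,\infty)$. With $\tau=\frac1{24}$, the function $u(N^3x,24N^3v,s+\frac{13}2\tau+\tau t)$ solves an equation of the same form, with a non-negative convex potential and with $A$ a multiple of $\mathbb I$ depending only on $N$. Theorem \ref{harnack} with $R=1$ gives
\begin{equation}\label{flex}
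\sup_{\B_N}u(\cdot,s)\leq C(d,N)\inf_{\B_N}u(\cdot,s+\tfrac14).
\end{equation}
The density $p_t(\zeta,\zeta')$ is smooth. It solves $\cappa p=0$ in the variables $(\zeta,t)$, and also in $(\zeta',t)$ after the reflection $v'\mapsto-v'$. So \eqref{flex} can be used in either variable. For $\zeta,\zeta'\in\B_1$ we first get
$$p_1(\zeta,\zeta')\leq C\inf_{\B_1}p_{5/4}(\zeta,\cdot)\leq C/|\B_1|.$$
For the process started at the origin, It\^o's formula gives $\mathbb E[\frac12|V_t|^2+U(X_t)]\leq d\,t$. By Chebyshev's inequality there is $N=N(d)$ such that $\int_{\B_N}p_{1/2}(0,\cdot)\geq\frac12$. Convexity gives $|\B_N|\leq N^{4d}|\B_1|$. Using \eqref{flex} twice, we conclude that
$$\frac c{|\B_1|}\leq\sup_{\B_N}p_{1/2}(0,\cdot)\leq C\,p_{3/4}(0,\zeta')\leq C^2p_1(\zeta,\zeta').\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secEx}

\subsection{Proof of (i)}
It suffices to treat $d=2$ and $\frac23<\alpha<1$. We construct a convex potential with two escaping trajectories whose distance, of order $t^\nu$ with $\nu>\frac32$, is too large for the noise to bridge. Put $\sigma:=\frac2{2-\alpha}\in(\frac32,2)$ and fix $\nu\in(\frac32,\sigma)$.

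\smallskip
\noindent\emph{The trajectories.} Let $\theta$ be smooth and concave on $[1,2]$, equal to $t-1$ near $1$ and to $2^{\nu-1}(2-t)$ near $2$. The rule $\theta(2t)=-2^\nu\theta(t)$ extends it smoothly to $(0,\infty)$. The function $f:=|\theta''|$ is smooth, and
$$\theta''=-f\sgn\theta,\qquad f(2t)=2^{\nu-2}f(t).$$
For a small $\delta\in(0,\frac12)$, the support of $f$ lies in $I:=\bigcup_{n\in\mathbb Z}2^n(1+\delta,2-\delta)$. We fix $r\in(0,1)$ and $K\geq1$ such that $|\theta|\geq3rt^\nu$ on $I$, while $|\theta|\leq Kt^\nu$ and $f\leq Kt^{\nu-2}$ everywhere. We put $k:=r/(8K)$ and
$$\gamma_\pm(t):=(t^\sigma,\pm\theta(t)).$$

\smallskip
\noindent\emph{The potential.} Let $n(x)$ be smooth and convex, equal to $|x|$ for $|x|\geq1$. Let $g$ be smooth, convex and non-increasing on $\R$, with $g(y)=-\frac{\sigma^2}2y^\alpha$ for $y\geq1$. The function
$$U_0(x):=g\Big(x_1+\frac{k}{\sigma(\sigma-1)}\,(x_1-n(x))\Big)$$
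is convex and satisfies $U_0\geq-M(1+|x|^\alpha)$. For large $|x|$ it is homogeneous of degree $\alpha$ in a cone around the positive $x_1$-axis. Write $s=x_1^{1/\sigma}$ and $k_0=(\sigma-1)(2-\sigma)\in(0,\frac14)$. A computation on the axis and homogeneity give
\begin{equation}\label{U0}
-DU_0(s^\sigma,0)=(\sigma(\sigma-1)s^{\sigma-2},0),\qquad D^2U_0(x)=s^{-2}\big(\diag(k_0,k)+o(1)\big)
\end{equation}
as $s\to\infty$, uniformly in any region $|x_2|\leq Cs^\nu$.

Choose an even $\psi\in C_c^\infty(\R)$ with $\psi'=1$ on $[r,K+2]$ and $\psi''\geq-k/(2K)$; it suffices to let $\psi'$ return slowly to zero. For a large power $s_0$ of $2$, let
$$U_1(x):=f(s)\,s^\nu\,\psi(x_2/s^\nu)\quad\mbox{ if }x_1\geq s_0^\sigma,\qquad U_1(x):=0\quad\mbox{ otherwise}.$$
This function is smooth and is supported in a region $|x_2|\leq Cs^\nu$. It is $O(s^{2\nu-2})$, hence $O(|x|^\alpha)$. Each derivative in $x_1$ gains a factor $s^{-\sigma}$ and each derivative in $x_2$ a factor $s^{-\nu}$. Since $\nu<\sigma$,
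$$\de_1U_1=o(s^{\nu-2}),\qquad|\de_{11}U_1|+|\de_{12}U_1|=o(s^{-2}),\qquad\de_{22}U_1\geq-\tfrac k2s^{-2}.$$
By \eqref{U0}, $U:=U_0+U_1$ is convex if $s_0$ is large. It satisfies $U\geq-M(1+|x|^\alpha)$ with a new $M$.

\smallskip
\noindent\emph{The tubes.} Suppose that $|x-\gamma_\pm(t)|\leq rt^\nu$ and $t\to\infty$. Then $s/t\to1$. If $f(s)$ or $f(t)$ is non-zero, then $t\in I$, so that $|x_2|/s^\nu\in[r,K+2]$ and $\sgn x_2=\pm\sgn\theta(t)$. In every case
$$-DU_1(x)=(0,\pm\theta''(t))+o(t^{\nu-2}).$$
We also have $|\diag(k_0,k)(x-(t^\sigma,0))|\leq(\frac r4+kK)t^\nu=\frac38rt^\nu$. Together with \eqref{U0} this gives, for all large $t$,
\begin{equation}\label{tube}
|DU(x)+\gamma_\pm''(t)|\leq\tfrac r2\,t^{\nu-2}\quad\mbox{ whenever }|x-\gamma_\pm(t)|\leq rt^\nu.
\end{equation}

The solutions to \eqref{sde} do not explode, since $\frac12|v|^2+U+C(1+|x|^2)$ is a Lyapunov function. Start one of them at a large time $t_0$ from $\zeta_\pm:=(\gamma_\pm(t_0),\gamma_\pm'(t_0))$. As long as $|X_t-\gamma_\pm(t)|\leq rt^\nu$, we can integrate \eqref{tube} twice. Since $\nu(\nu-1)>\frac34$, we get
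$$|X_t-\gamma_\pm(t)|\leq\frac{2r}3\,t^\nu+\sqrt2\int_{t_0}^t|W_\tau-W_{t_0}|\,d\tau.$$
Because $\nu>\frac32$, the last term stays below $\frac r4t^\nu$ for all $t\geq t_0$ with probability at least $\frac23$, provided $t_0$ is large. On this event $X_t$ never leaves the tube around $\gamma_\pm$.

Let $\mathcal E$ be the following event: the first component of $X_t$ tends to $+\infty$ and, for all large $n$, the second component is positive when the first one first equals $(\frac32\,4^n)^\sigma$. It occurs for the paths which remain in the tube around $\gamma_+$, and not for those which remain in the tube around $\gamma_-$. Since $\mathcal E$ is invariant under time shifts, the bounded function $u(\zeta):=\mathbb P_\zeta(\mathcal E)$ is invariant under the transition semigroup. Hence it is a smooth solution to $\Lop u=0$. Finally $u(\zeta_+)\geq\frac23$ and $u(\zeta_-)\leq\frac13$, and (i) is proved.

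\subsection{Proof of (ii)}
Write $x=(x_1,x')$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,-1]$ and $\Phi(s)=s$ on $[1,\infty)$, and put
$$U(x):=\Phi\big(x_1+\sqrt{1+|x'|^2}\big),\qquad\Lop_1:=\Lop-\la v,D_v\ra,\qquad dm:=e^{-|v|^2/2-U}dx\,dv.$$
The measure $m$ is invariant for the transition semigroup $P_t$ of $\Lop_1$. The adjoint semigroup $P_t^*$ in $L^2(m)$ is obtained by the reflection $v\mapsto-v$, and $C_c^\infty$ is a core for both generators \cite[Chapter 5]{HN}. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $L^2(m)$, and we put $\mathcal G:=\int_0^\infty P_t\,dt$, $\mathcal G^*:=\int_0^\infty P_t^*\,dt$.

The function $g:=e^{x_1+v_1}$ satisfies $\Lop_1g=f:=(1-\de_1U)g\geq0$, and
$$\int f\,dm=c\int\de_1\big(e^{x_1-U}\big)\,dx=c\int e^{-\sqrt{1+|x'|^2}}\,dx'<\infty.$$
We claim that $\mathcal Gf\in L^1_{\rm loc}$. Then $\Lop_1\mathcal Gf=-f$ in the sense of distributions, and by hypoellipticity $u:=g+\mathcal Gf$ agrees a.e. with a smooth solution to $\Lop_1u=0$. Since $u\geq g$, this solution is positive and unbounded, which proves (ii).

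To prove the claim, note that $U=0$ on $\{x_1<-2|x'|,\ |x|>5\}$. We consider a smooth vector field supported in this set, of the form
$$\xi(x)=\eta(|x|)\,a(x/|x|)\,\frac x{|x|^d},$$
where $a\geq0$ is not identically zero and $\eta$ increases from $0$ to $1$ in a bounded interval. Then $k:=\div\xi$ is non-negative, compactly supported and not identically zero. Since $d\geq3$, both $\xi$ and $D\xi$ are square integrable. The function $\psi:=\la v,\xi\ra$ belongs to the domain of $\Lop_1$, and
$$\Lop_1\psi=\la(D\xi)v,v\ra-\la v,\xi\ra=k+k_1,$$
where $k_1\in L^2(m)$ has zero Gaussian mean in $v$ for every $x$. For $0<\lambda\leq1$ let $\phi:=(\lambda-\Lop_1^*)^{-1}k$, so that $\lambda\|\phi\|^2+\|D_v\phi\|^2=(\phi,k)$. We have $(\phi,\lambda\psi-\Lop_1\psi)=(k,\psi)=0$. By the Gaussian Poincar\'e inequality in $v$,
$$(\phi,k)=\lambda(\phi,\psi)-(\phi,k_1)\leq C(\lambda\|\phi\|+\|D_v\phi\|)\leq C(\phi,k)^{1/2}.$$
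Letting $\lambda\downarrow0$ we obtain $(\mathcal G^*k,k)<\infty$.

Thus, for $n$ large, $k':=k\,\mathbf 1_{\{\mathcal G^*k\leq n\}}$ is positive on a set of positive measure. The strong Markov property at the hitting time of the closed set $\{\mathcal G^*k\leq n\}$ gives $\mathcal G^*k'\leq n$ everywhere. Hence $(\mathcal Gf,k')\leq n\int f\,dm<\infty$, and $\mathcal Gf$ is finite at some point. The drift of $\Lop_1$ is smooth and globally Lipschitz, so its transition density is continuous and strictly positive \cite[Theorem 1.1]{DM}. The inequality $P_1\mathcal Gf\leq\mathcal Gf$ at that point gives $\mathcal Gf\in L^1_{\rm loc}$. This proves the claim, and Theorem \ref{sharp}.

\end{document}
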